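\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Rainbow subdivisions of cliques by moving one colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof that $80m^2n(\log n)^3$ edges force a rainbow subdivision
of $K_m$, with paths of length at most $10(\log n)^2$, in a properly
edge-coloured $n$-vertex graph. This implies the theorem of Jiang, Letzter,
Methuku and Yepremyan. The proof is self-contained and uses no probability: we
take an extremal partition of the colours into two classes and move a single
colour.
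\end{abstract}

\section{Introduction}\label{sec:intro}

An edge-colouring of a graph is \emph{proper} if each colour class is a matching,
and a subgraph is \emph{rainbow} if it repeats no colour. For a family
$\mathcal H$ of graphs, the \emph{rainbow Tur\'an number}
$\mathrm{ex}^*(n,\mathcal H)$ is the largest size of an $n$-vertex graph that can
be properly edge-coloured so that no member of $\mathcal H$ has a rainbow copy.
The notion is due to Keevash, Mubayi, Sudakov and Verstra\"ete~\cite{KMSV}.

For the family $\mathcal C$ of cycles, the hypercube with its edges coloured by
direction gives $\mathrm{ex}^*(n,\mathcal C)=\Omega(n\log n)$, as noted
in~\cite{KMSV}. A series of upper bounds~\cite{DLS,Janzer,Tomon,JS,KLLT} led to
the bound $O(n\log n\log\log n)$ of Alon, Buci\'c, Sauermann, Zakharov and
Zamir~\cite{ABSZZ}, for which Lin~\cite{Lin} recently found a short proof.

By a theorem of Mader~\cite{Mader}, a large enough constant average degree forces
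a subdivision of $K_m$. Jiang, Methuku and Yepremyan~\cite{JMY} showed that
average degree $e^{O(\sqrt{\log n})}$ suffices for a rainbow one, and together
with Letzter they obtained the first polylogarithmic bound.

\begin{theorem}[Jiang, Letzter, Methuku, Yepremyan~\cite{JLMY}]\label{thm:JLMY}
For each $m\ge2$ and all sufficiently large $n$, every properly edge-coloured
$n$-vertex graph with at least $n(\log n)^{53}$ edges has a rainbow
$K_m$-subdivision in which no edge is subdivided more than $(\log n)^6$ times.
\end{theorem}

Their proof passes to an almost regular expander and combines spectral estimates
for random walks with Janzer's lemmas~\cite{Janzer} on homomorphisms of cycles.
The exponent $53$ was lowered to $6+o(1)$ by Tomon~\cite{Tomon}, to $2+o(1)$ by
Wang~\cite{Wang}, and to $1+o(1)$ by Kuang and Wang~\cite{KW}. These three proofs
analyse expansion under random sampling of the colours. Wang's, which is the
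simplest earlier proof that we know of, uses many rounds of sprinkling, a case
analysis on degrees, and a concentration inequality developed for this setting
in~\cite{Tomon}.

In this paper we replace that analysis by an extremal argument of about one page.

\begin{theorem}\label{thm:main}
Let $m,n\ge2$ be integers, and let $G$ be a properly edge-coloured $n$-vertex
graph with at least $80m^2n(\log n)^3$ edges. Then $G$ has a rainbow
$K_m$-subdivision in which every edge of $K_m$ is replaced by a path of length at
most $10(\log n)^2$.
\end{theorem}

Theorem~\ref{thm:JLMY} follows as soon as $(\log n)^{50}\ge80m^2$ and
$(\log n)^4\ge10$. Our edge bound is weaker than those of~\cite{Wang,KW}; the
contribution is the proof, which relies on no earlier result. It also yields the
rooted version of Theorem~\ref{thm:JLMY} from~\cite{JLMY}, under fewer
assumptions (see Theorem~\ref{thm:rooted}).

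Section~\ref{sec:overview} explains the idea and its relation to earlier work. We
find an expander in Section~\ref{sec:prelims}, join two of its vertices in
Section~\ref{sec:paths}, and build the subdivision in
Section~\ref{sec:subdivisions}. Section~\ref{sec:conc} contains a closing
question.

Graphs are finite and simple, and $\log$ means $\log_2$. We write $e(S)$ for the
number of edges inside a vertex set $S$. A walk is \emph{rainbow} if no colour
occurs twice along it, and it \emph{avoids} a set $F$ of vertices and colours if
it uses no element of $F$.

\section{Overview of the proof}\label{sec:overview}

The main task is to join two given vertices $x,y$ of an expander by a short
rainbow path that avoids a small forbidden set. We divide the colours between $x$
and $y$, and let each of them grow rainbow balls using its own colours. We
measure each side by a weighted sum of the sizes of its balls, and choose the
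division that maximises the \emph{product} of the two measures.

If the balls never meet, then one side, say that of $x$, reaches at most half of
the vertices. Consider handing one of $y$'s colours to $x$. Summed over all such
colours, the relative gain of $x$ is large, because many edges leave its balls.
The corresponding sum of the relative losses of $y$ is small, because a short
walk has few colours. So some single move increases the product, which is
impossible.

Several ingredients come from earlier work. Our expanders, and the count of edges
that cannot extend a rainbow walk, are essentially those of~\cite{JMY}. We find
an expander by maximising a normalised density, as in~\cite{KS,Tomon,Wang}. Random
divisions of the colours are used in~\cite{JMY,Tomon,Wang}, and our outline (an
expander, a connecting lemma, a greedy embedding) is that of~\cite{JMY,Wang}. The
boundary of a rainbow-reachable set is related to the effect of adding and
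deleting colours in~\cite{ABSZZ}. Closest to our computation is that of
Lin~\cite{Lin}, who does this one colour at a time and then applies the
Russo--Margulis formula to the expected logarithm of the size of the set. His
argument concerns cycles, and does not track lengths or forbidden vertices.
Finally, maximising a product and transferring one item is a familiar device in
fair division~\cite{Nash}. To our knowledge, the extremal division of the colours
and the weights that control the lengths are new for this problem.

\section{Preliminaries}\label{sec:prelims}

In the following definition, $d$ plays the role of half the average degree.

\begin{definition}
Let $d>0$ and $\eta\in(0,1)$. A non-empty graph $H$ is a
\emph{$(d,\eta)$-expander} if every $S\subseteq V(H)$ satisfies the following.
\begin{itemize}
\item[(E1)] At least $d|S|$ edges have an end in $S$.
\item[(E2)] If $|S|\le|V(H)|/2$, then $e(S)\le(1-\eta)d|S|$.
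\end{itemize}
\end{definition}

\begin{lemma}\label{lem:expander}
Let $G$ be an $n$-vertex graph with at least one edge, and let
$\eta=\frac1{2\log n}$. Then $G$ contains a $(d,\eta)$-expander with
$d\ge\frac{e(G)}{2n}$.
\end{lemma}

\begin{proof}
Choose a non-empty set $U\subseteq V(G)$ maximising
$(1-\eta)^{\log|U|}\,e(U)/|U|$, and put $H=G[U]$ and $d=e(U)/|U|$. Comparing $U$
with $V(G)$ gives
\[
d\ge(1-\eta)^{\log n}\,\frac{e(G)}n\ge(1-\eta\log n)\,\frac{e(G)}n=\frac{e(G)}{2n}.
\]
Comparing $U$ with a non-empty $S\subseteq U$ gives
$e(S)\le(1-\eta)^{\log(|U|/|S|)}\,d|S|$. This proves (E2), and shows that
$e(S)\le d|S|$ for all $S\subseteq U$. Hence the number of edges of $H$ with an
end in $S$ is $e(U)-e(U\setminus S)\ge d|U|-d|U\setminus S|=d|S|$, which is (E1).
\end{proof}

\section{Connecting vertices in expanders}\label{sec:paths}

\begin{lemma}\label{lem:connect}
Let $H$ be a properly edge-coloured $(d,\eta)$-expander on at most $n$ vertices,
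and let $\ell=\lceil2\log n/\eta\rceil$. Let $F$ be a set of vertices and colours
such that $\eta d>10\ell+2|F|$. Then any two vertices $x,y\notin F$ are joined by
a rainbow path of length at most $2\ell$ that avoids $F$.
\end{lemma}

\begin{proof}
Put $\theta=1-\eta/2$. Then $\frac12\le\theta\le1$ and $\theta^2\ge1-\eta$, and
also $\theta^\ell\le e^{-\log n}\le1/n$.

Consider a partition $(A,B)$ of the colours of $H$ outside $F$, where either part
may be empty. Let $X_i$ be the set of vertices that can be reached from $x$ by a
rainbow walk of length at most $i$ which avoids $F$ and has all its colours in
$A$. Thus $\{x\}=X_0\subseteq X_1\subseteq\cdots$. Define $Y_i$ in the same way
from $y$ and $B$, and let
\[
w_x=\sum_{i=0}^{\ell}\theta^i|X_i|,\qquad w_y=\sum_{i=0}^{\ell}\theta^i|Y_i|.
\]
Both sums are at least $1$. \emph{Fix a partition for which $w_xw_y$ is largest.}

If $X_\ell$ and $Y_\ell$ share a vertex, then the two walks to it form a rainbow
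$x,y$-walk, which contains the required path. Suppose that they are disjoint. By
symmetry, we may assume that $|X_\ell|\le|V(H)|/2$.

\medskip\noindent\textbf{Edges leaving the balls.}
For $0\le i<\ell$, let $E_i$ be the set of edges $uv$ with $u\in X_i$ and
$v\notin X_{i+1}$. Every other edge with an end in $X_i$ lies inside $X_{i+1}$, so
(E1) and (E2) give $|E_i|\ge d|X_i|-\theta^2d|X_{i+1}|$. As
$\theta^\ell|X_\ell|\le\frac12\le\theta$, it follows that
\begin{equation}\label{eq:boundary}
\sum_{i=0}^{\ell-1}\theta^i|E_i|
\ \ge\ d\big(w_x-\theta^\ell|X_\ell|\big)-\theta d\,(w_x-1)
\ \ge\ (1-\theta)d\,w_x\ =\ \frac{\eta d}2\,w_x.
\end{equation}
For $c\in B$, let $E_i(c)$ be the set of edges in $E_i$ that have colour $c$ and
no end in $F$. Given $u\in X_i$, fix a walk $P$ witnessing that $u\in X_i$. If an
edge $uv\in E_i$ avoids $F$ and the colours of $P$, then its colour is in $B$,
since otherwise appending it to $P$ would put $v$ in $X_{i+1}$. The colouring is
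proper, so all but at most $\ell+|F|$ edges at $u$ avoid $F$ and the colours of
$P$. Therefore
\begin{equation}\label{eq:usable}
\sum_{c\in B}|E_i(c)|\ \ge\ |E_i|-(\ell+|F|)\,|X_i|.
\end{equation}

\medskip\noindent\textbf{The gain at $x$.}
Suppose that one colour $c$ is moved from $B$ to $A$. No set $X_i$ loses a vertex.
The old walks from $x$ do not use $c$, so they can now be extended along the edges
of $E_i(c)$. These edges form a matching, so $X_{i+1}$ gains at least $|E_i(c)|$
vertices. Thus $w_x$ is multiplied by at least $1+a_c$, where, in terms of the
quantities before the move,
\[
a_c=\frac1{w_x}\sum_{i=0}^{\ell-1}\theta^{i+1}|E_i(c)|.
\]
The matching $E_i(c)$ has at most $|X_i|$ edges, so $a_c\le1$. By
\eqref{eq:boundary}, \eqref{eq:usable} and the assumption on $\eta d$,
\begin{equation}\label{eq:gain}
\sum_{c\in B}a_c\ \ge\ \theta\Big(\frac{\eta d}2-\ell-|F|\Big)\ >\ 4\theta\ell\ \ge\ 2\ell.
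\end{equation}

\medskip\noindent\textbf{The loss at $y$.}
The same move multiplies $w_y$ by $1-b_c$ for some $b_c\in[0,1]$. A vertex
$v\in Y_i$ leaves $Y_i$ only if $c$ appears on every walk witnessing that
$v\in Y_i$. So its contribution $\theta^i$ to $w_y$ is lost for at most $\ell$
choices of $c$. Summing over $i$ and $v$, and dividing by $w_y$, we get
\begin{equation}\label{eq:loss}
\sum_{c\in B}b_c\ \le\ \ell.
\end{equation}

By the choice of the partition, $(1+a_c)(1-b_c)\le1$ for every $c\in B$. Hence
$a_c\le(1+a_c)b_c\le2b_c$ for every $c\in B$, contradicting \eqref{eq:gain} and
\eqref{eq:loss}.
\end{proof}

\section{Rainbow subdivisions in expanders}\label{sec:subdivisions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta=\frac1{2\log n}$ and $\ell=\lceil2\log n/\eta\rceil\le5(\log n)^2$. By
Lemma~\ref{lem:expander}, $G$ contains a $(d,\eta)$-expander $H$ with
$d\ge40m^2(\log n)^3$, so that $\eta d\ge4m^2\ell$. By (E1), $H$ has minimum
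degree at least $d\ge m$, so we can pick a set $Z$ of $m$ of its vertices.

We join the pairs in $Z$ one at a time, by rainbow paths of length at most
$2\ell$ with no interior vertex in $Z$. When it is the turn of $\{x,y\}$, let $F$
consist of $Z\setminus\{x,y\}$ and all interior vertices and colours of the
earlier paths. Then $x,y\notin F$ and $|F|\le m+4\ell\big(\binom m2-1\big)$, so
\[
10\ell+2|F|\ \le\ 2\ell+2m+4m(m-1)\ell\ <\ 4m^2\ell\ \le\ \eta d.
\]
Lemma~\ref{lem:connect} supplies the next path, avoiding $F$. The $\binom m2$
paths obtained are pairwise colour-disjoint and internally vertex-disjoint, so
their union is the required subdivision.
\end{proof}

The second paragraph of this proof works for any $m$-set $Z$ in any expander with
$\eta d\ge4m^2\ell$. So we have also proved the following.

\begin{theorem}\label{thm:rooted}
Let $m\ge2$, let $H$ be a properly edge-coloured $(d,\eta)$-expander on $n$
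vertices, and let $\ell=\lceil2\log n/\eta\rceil$. If $\eta d\ge4m^2\ell$, then any
$m$ vertices of $H$ are the branch vertices of a rainbow $K_m$-subdivision whose
paths have length at most $2\ell$.
\end{theorem}

A $(d,\eta,\varepsilon)$-expander in the sense of~\cite{JLMY} is a
$(d/2,\eta)$-expander in ours, and $\ell\le3\log n/\eta$. Hence the conclusion
of~\cite[Theorem~6.1]{JLMY} holds whenever $d\ge24m^2\log n/\eta^2$, even if the
expander is not bipartite and with no bound on its maximum degree.

\section{Conclusion}\label{sec:conc}

Of the three logarithms in Theorem~\ref{thm:main}, one comes from the expansion
rate $\eta$ and two come from the length $\ell$. For fixed $m\ge3$, the correct
bound is conjectured to be $O(n\log n)$ (see~\cite{Montgomery}), and as far as we
know this is open even for cycles. The arguments that come within a factor
$(\log n)^{o(1)}$ of it~\cite{ABSZZ,KW,Lin} all use random sets of colours, which
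suggests the following question.

\begin{question}
Can an extremal partition of the colours be used to show that
$n(\log n)^{1+o(1)}$ edges, or even $O(n\log n)$ edges, force a rainbow subdivision
of a fixed clique?
\end{question}

\end{document}
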